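\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathfrak P}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Indecomposable summands of rings of integers]
{Indecomposable summands of rings of integers in wild extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Rings of integers as Galois lattices}

This paper determines the finite groups $G$ for which the rings of integers of all Galois extensions with group $G$ are built from finitely many indecomposable $\Z[G]$-lattices.

Let $N/F$ be a Galois extension of number fields with group $G$. The ring $\OO_N$ is a $\Z[G]$-lattice, and so is every $G$-stable, or \emph{ambiguous}, ideal of $N$. These lattices are projective when $N/F$ is tame. In the wild case no general description is known, and one first wants to know which indecomposables can occur.

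Following Elder \cite{E98}, we write $S_G$ for the set of isomorphism classes of indecomposable $\Z[G]$-lattices that are direct summands of an ambiguous ideal in some such extension. Chinburg asked whether $S_G$ can be infinite (see \cite{E98}). We decide this for every $G$.

\subsection{The role of the representation type}

By theorems of Heller, Reiner and Jones \cite{HR,Jon}, $\Z[G]$ has finitely many indecomposable lattices exactly when the Sylow subgroups of $G$ are cyclic of cube-free order. The set $S_G$ is then finite for a trivial reason. Explicit decompositions in degrees $p$ and $p^2$ are given in \cite{RVM,E95}.

For other groups the answer depends on arithmetic. Elder answered Chinburg's question by proving that $S_G$ is infinite for the Klein four group \cite{E98}; see also \cite{BE}. The results on cyclic groups point the other way. In cyclic local extensions of degree $p^n$, Elder decomposed the ring of integers explicitly when the first ramification number lies in the upper half of its range \cite{E02}. He also proved that $S_G$ is finite for $G=\Z/8$, although this group has infinitely many indecomposable lattices \cite{E06}. To our knowledge, no cyclic group with $S_G$ infinite was known.

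\subsection{Main results}

\begin{thm}\label{main}
For a finite group $G$ the following conditions are equivalent.

(i) The set $S_G$ is finite.

(ii) Only finitely many members of $S_G$ are direct summands of rings of integers.

(iii) The Sylow subgroups of $G$ are cyclic, and the order of $G$ is divisible neither by $16$ nor by the cube of an odd prime.
\end{thm}

\noindent (See \S\ref{proofmain}.) Among $p$-groups of infinite representation type, $\Z/8$ is therefore the only one with $S_G$ finite. The implication (iii)$\Rightarrow$(i) follows quickly from the work just quoted. The converse rests on the following local statement.

\begin{thm}
Let $H$ be cyclic of order $p^3$ with $p$ odd, or of order $16$ with $p=2$. There are a constant $c>0$ and totally ramified extensions $L/K$ of $p$-adic fields with group $H$, with $[K:\Q_p]$ arbitrarily large, such that $\OO_L$ has an indecomposable $\Z_p[H]$-summand of rank at least $c\,[L:\Q_p]$.
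\end{thm}

\noindent (See Theorems \ref{odd} and \ref{even}.)

\subsection{Method and organization}

We do not decompose $\OO_L$. Adopting the functorial viewpoint of Auslander \cite{Aus}, we evaluate on it a suitable additive functor, with values in the quadruples of subspaces of Gelfand and Ponomarev \cite{GP}. Section \ref{prelim} sets this up.

Sections \ref{secodd} and \ref{seceven} treat the cyclic groups. Let $\sigma$ be a generator. In a narrow range of valuations, a certain power of $\sigma-1$ agrees with a relative trace followed by multiplication by a field element. The lattice $\OO_L$ thus remembers part of the multiplication of $L$, and we extract from it four lines in a plane over $\OO_K/\PP_K^\nu$. Their cross-ratio forces a large indecomposable summand.

Section \ref{secnon} treats the minimal non-cyclic $p$-groups, which are much easier. Section \ref{appl} passes to number fields.

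\section{Functors and local fields}\label{prelim}

\subsection{Test functors}

A \emph{quadruple} is a finite dimensional $\F_p$-space with four subspaces. Its dimension is that of the ambient space. A finite $\F_p$-space $V$ with an endomorphism $\lambda$ defines the quadruple
$$Q(V,\lambda)=\bigl(V\oplus V;\ V\oplus0,\ 0\oplus V,\ \{(x,x)\},\ \{(\lambda x,x)\}\bigr).$$
The functor $Q$ is fully faithful, so $Q(V,\lambda)$ decomposes exactly as the $\F_p[\lambda]$-module $V$ does.

\begin{defi}
A \emph{test functor} for a finite group $H$ is an additive functor $\Phi$ from $\Z_p[H]$-lattices to quadruples such that $\dim\Phi(M)\le2\operatorname{rank}M$ for all $M$.
\end{defi}

\begin{lem}\label{test}
If $\Phi(M)$ has an indecomposable summand of dimension at least $2n$, then $M$ has an indecomposable summand of rank at least $n$.
\end{lem}

\begin{proof}
By the Krull--Schmidt theorem for quadruples, the given summand is a summand of $\Phi(M')$ for some indecomposable summand $M'$ of $M$.
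\end{proof}

The subgroups of $\Q_p\otimes M$ used below are obtained from $M$ and $0$ by sums, intersections, and images and preimages under elements of $\Q_p[H]$. They are therefore additive functors of $M$. If $B\subset A$ and $X$ are such subgroups, the subgroup of $A/B$ \emph{induced} by $X$ is $((X+B)\cap A)/B$.

\subsection{Cyclic towers}

From now on $K$ is a finite extension of $\Q_p$, with valuation ring $\OO$, uniformizer $t$, absolute ramification index $e$ and higher unit groups $U^l$. Let $K=L_0\subset L_1\subset\dots\subset L_n$ be the subfields of a totally ramified cyclic extension of degree $p^n$, with generator $\sigma$. We write $\OO_i,\PP_i,v_i$ for the valuation ring, maximal ideal and normalized valuation of $L_i$. We write $\Tr_i$ and $b_i$ for the trace and the ramification break of $L_i/L_{i-1}$. The upper breaks are given by $u_1=b_1$ and $b_{i+1}-b_i=p^i(u_{i+1}-u_i)$.

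We use three standard facts \cite[Chapters IV, V, XV]{Ser}.
\begin{itemize}
\item[(R1)] For $j\ge i$, the operator $\sigma^{p^{i-1}}-1$ on $L_j$ raises $v_j$ by at least $b_i$. It raises it by exactly $b_i$ on elements of valuation prime to $p$.
\item[(R2)] $\Tr_i\PP_i^l=\PP_{i-1}^{\lfloor(l+(p-1)(b_i+1))/p\rfloor}$.
\item[(R3)] If $i<n$ and $u_i>e/(p-1)$, then $u_{i+1}=u_i+e$.
\end{itemize}
The last follows from class field theory, since $(U^l)^p=U^{l+e}$ for $l>e/(p-1)$.

Put $T=\sigma-1$ and $N_i=\sum_{j=0}^{p-1}\sigma^{jp^{i-1}}$, so that $N_i$ acts on $L_i$ as $\Tr_i$. For a lattice $M$, we denote by $M_i$ the sublattice fixed by $\sigma^{p^i}$.

\subsection{Artin--Schreier equations}

The next lemma goes back to MacKenzie and Whaples \cite{MW}.

\begin{lem}\label{AS}
Let $E$ be a $p$-adic field with normalized valuation $v$, and let $\beta\in E$.

(i) Let $x\in E$ satisfy $v(x)<0<v(px^{p-1})$ and $v(x^p-x-\beta)>0$. Then $X^p-X-\beta$ has a root $x'\in E$ with $v(x'-x)\ge v(x^p-x-\beta)$.

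(ii) Suppose that $v(\beta)=-b$, with $p\nmid b$ and $0<(p-1)b<pv(p)$, and let $y^p-y=\beta$. Then $E(y)/E$ is cyclic and totally ramified of degree $p$, with break $b$. It has a generator $\sigma$ with $v(\sigma y-y-1)\ge v(py^{p-1})$. The trace of $\sum_{j<p}c_jy^j$, with $c_j\in E$, is $pc_0+(p-1)c_{p-1}$.
\end{lem}

\begin{proof}
The polynomial $(x+X)^p-(x+X)-\beta$ is integral and reduces to $X^p-X$, so (i) is Hensel's lemma. In (ii) we have $v(y)=-b/p$. Apply (i) in $E(y)$ to $x=y+1$ to obtain $\sigma$, and read off the break from (R1). The trace is given by Newton's identities.
\end{proof}

\section{The cyclic group of order $p^3$}\label{secodd}

In this section $p$ is odd.

\subsection{The functor}

Let $M$ be a lattice for the cyclic group of order $p^3$. Put $\Lambda=p^{-1}N_3M$, so that $M_2\subset\Lambda\subset p^{-1}M_2$. Define
\begin{align*}
Y&=\{x\in\Lambda_1:T^2x\in N_2M_2\}+M_1,\\
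\Xi&=\{\xi\in\Lambda:TN_2\xi\in N_2M_2\},\\
\Xi(j)&=\{\xi\in\Lambda:T^jN_2\xi\in pM_1\},
\end{align*}
and
\begin{align*}
X_1&=\Lambda_0,&X_3&=Y\cap\bigl(T^{p-1}\Xi(p-1)+M_2\bigr),\\
X_2&=Y\cap(T\Lambda_1+M_1),&X_4&=Y\cap\bigl(T^{p-1}(\Xi(p-2)+\Xi)+M_2\bigr).
\end{align*}
The group $(X_2+X_4)/(X_2\cap X_4)$ is a subquotient of the $\F_p$-space $\Lambda_1/M_1$. Together with the subspaces induced by $X_1,\dots,X_4$, it defines a test functor $\Phi$.

\begin{thm}\label{odd}
Let $\nu\ge1$, and let $\varphi\in\F_p[X]$ be monic irreducible of degree $f$, different from $X$ and $X-1$. There is a totally ramified cyclic extension $L/K$ of degree $p^3$, with $[K:\Q_p]\le4p^3f\nu$, such that
$$\Phi(\OO_L)\simeq Q\bigl(\F_p[X]/(\varphi^\nu),X\bigr).$$
In particular $\OO_L$ has an indecomposable summand of rank at least $f\nu$.
\end{thm}

The last assertion follows from Lemma \ref{test}. We prove the first by constructing $L=L_3$ one step at a time and then computing $\Phi(\OO_3)$.

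\subsection{Construction of the extension}

\subsubsection{The base field}

Define integers
\begin{gather*}
b=3p^2\nu-1,\qquad r=3p(p-1)\nu,\qquad m=(p-1)b+2p\nu+2,\\
d=r+(p-1)m,\qquad a_1=b+4p\nu,\qquad e=a_1+\lceil d/p\rceil,\qquad a=pe-d.
\end{gather*}
Thus $pr=(p-1)(b+1)$, $\lfloor a/p\rfloor=a_1$ and $pa_1=(p+1)b+p^2\nu+1$. Since $p\ge3$, we have
\begin{equation}\label{ineq}
\begin{gathered}
r\le b,\qquad a_1<2b,\qquad (p-1)b<m\le pb,\\
(p+1)b<d,\qquad (p+1)b<a\le(p+1)b+2p^2\nu.
\end{gathered}
\end{equation}
It follows that
\begin{equation}\label{ineq2}
pe=a+r+(p-1)m\le(p+3)b+(p-1)m\le(p^2+3)b,
\end{equation}
and hence $e\le4p^3\nu$.

Start from the unramified extension of $\Q_p$ of degree $f$, and choose in it a unit $\omega$ with non-square residue. Let $K$ be obtained by adjoining a root $t$ of $t^e=-\omega p$. Then $-p$ is not a square in $K$, so $K$ has no primitive $p$-th root of unity.

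Put $q=t^\nu$. The ring $R=\OO/q\OO=\F_{p^f}[t]/(t^\nu)$ is isomorphic to $\F_p[X]/(\varphi^\nu)$. Let $\lambda\in\OO$ lift the element corresponding to $X$. Both $\lambda$ and $\lambda-1$ are units.

\subsubsection{The first step}

Let $L_1=K(y)$, where $y^p-y=t^{-b}$, and take $\sigma$ as in Lemma \ref{AS}. The element $\eta=t^{3p\nu}y$ is a uniformizer, and $\eta^p=t+t^r\eta$. Let $F_j$ be the $K$-span of $1,y,\dots,y^{j-1}$.

In characteristic $p$ the space $F_j$ would be the kernel of $T^j$. That filtration, and its interplay with valuations, is used for curves by Nakajima \cite{Nak} and Borne \cite{Bor}. We need an approximate version.

\begin{lem}\label{flag}
Let $l,l'$ be integers with $l-l'\le pe-(p-2)b$, and let $1\le j<p$.

(i) For $x\in\PP_1^{l'}$, we have $T^jx\in\PP_1^l$ if and only if $x\in F_j+\PP_1^{l-jb}$.

(ii) $T\PP_1^{l'}+\PP_1^l=(F_{p-1}\cap\PP_1^{l'+b})+\PP_1^l$.
\end{lem}

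\begin{proof}
Define a $K$-linear map $\Delta$ by $\Delta y^i=(y+1)^i-y^i$ for $0\le i<p$. The valuations of these $y^i$ are distinct modulo $p$. By Lemma \ref{AS}, $T-\Delta$ raises $v_1$ by at least $pe-(p-2)b$, and so does $T^j-\Delta^j$. We may therefore replace $T$ by $\Delta$. Both claims then hold because $\Delta1=0$, while for $0<i<p$ the element $\Delta y^i$ is $iy^{i-1}$ plus terms of lower degree and higher valuation.
\end{proof}

Put $\zeta=q\eta$. Define a $K$-linear form $\mu$ on $L_1$ by
$$\mu(1)=\mu(\zeta)=1,\qquad\mu(\zeta^2)=\lambda,\qquad\mu(\zeta^j)=0\quad(3\le j<p).$$
Then $\mu(\OO_1)=\mu(\PP_1^2)=q^{-2}\OO$ and $\mu(\PP_1^3)=tq^{-2}\OO$.

Let $\ell(x)$ be the coefficient of $y^{p-1}$ in $x$. The pairing $\ell(xx')$ is non-degenerate, and the orthogonal of $F_j$ is $F_{p-j}$. Let $h_0\in L_1$ be defined by $\ell(h_0x)=\mu(x)$. Since $\ell(\PP_1^l)=t^{r+\lfloor l/p\rfloor}\OO$, the values of $\mu$ on $\PP_1^2$ and $\PP_1^3$ give $v_1(h_0)+3=p(1-2\nu-r)$. In other words, $v_1(h_0)=-m$.

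\subsubsection{The second step}

We adapt Witt's stepwise construction \cite{Wit}; see \cite{KS} for related equations in characteristic zero.

We have $v_1(ph_0^p)=a+r-m>0$. By the trace formula of Lemma \ref{AS}, it follows that $\Tr_1h_0\equiv-1$ and $\Tr_1(h_0^p)\equiv(\Tr_1h_0)^p\equiv-1$ modulo $t$. Choose a unit $c\in\OO$ with $c^{p-1}=\Tr_1(h_0)/\Tr_1(h_0^p)$, and put $h=ch_0$. Then $\Tr_1h$ is a unit and $\Tr_1(h^p-h)=0$.

So $h^p-h=T\beta$ for some $\beta$ in the span of $y,\dots,y^{p-1}$. The valuation of $\beta$ is prime to $p$, and (R1) gives $v_1(\beta)=-b_2$, where
$$b_2=b+pm,\qquad(p-1)(b_2+1)=pd.$$
Let $L_2=L_1(z)$, where $z^p-z=\beta$. As $d<pe$, Lemma \ref{AS}(ii) shows that $L_2/L_1$ is cyclic and totally ramified, with break $b_2$. Now
$$(z+h)^p-(z+h)-\sigma\beta=\sum_{0<j<p}\binom pj z^jh^{p-j},$$
and $v_2$ of the right side is at least $p^2e-(p-1)b_2-pm>p(a-m)>0$. By Lemma \ref{AS}(i), $\sigma$ extends to an automorphism of $L_2$ with
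\begin{equation}\label{sz}
\sigma z\equiv z+h\pmod{\PP_2}.
\end{equation}
Then $\sigma^pz\equiv z+\Tr_1h\not\equiv z$. Hence $L_2/K$ is cyclic of degree $p^2$.

\subsubsection{The third step}

The pro-$p$ completion of $K^\times$ is a free $\Z_p$-module. By class field theory, $L_2$ therefore lies in a cyclic extension $L_3/K$ of degree $p^3$. This extension is totally ramified because $L_1/K$ is.

We have $u_2=b+m$, and $p(p-1)u_2>pe$ by \eqref{ineq2}. Thus $b_3=b_2+p^2e$ by (R3). For $M=\OO_3$, formula (R2) now gives
\begin{equation}\label{values}
\Lambda=\PP_2^{-a},\qquad\Lambda_1=\PP_1^{-a_1},\qquad N_2M_2=\PP_1^d,\qquad N_2\Lambda\subset\PP_1^{d-a_1-1}\subset\PP_1^{(p-1)b}.
\end{equation}

\subsection{Comparison of $T^{p-1}$ with the trace}

Put $g=\mathrm N_{L_1/K}(h)/h$. Then $v_1(g)=r-d$. Since $gh_0\in K$, we have
\begin{equation}\label{orth}
gF_{p-j}=\{x\in L_1:\mu(xF_j)=0\}.
\end{equation}

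\begin{prop}\label{key}
For every $\xi\in L_2$,
$$v_2\bigl(T^{p-1}\xi-g\Tr_2\xi\bigr)\ge v_2(\xi)+(p+1)b.$$
\end{prop}

\begin{proof}
Write $\xi=\sum_{j<p}c_jz^j$ with $c_j\in L_1$. Each term has valuation at least $v_2(\xi)$. Define an $L_1$-linear map $S$ by $Sz^j=(z+h)^j-z^j$ for $0\le j<p$. It raises $v_2$ by at least $v_2(h/z)=b$. We have
$$(T-S)(c_jz^j)=(Tc_j)(\sigma z)^j+c_j\bigl((\sigma z)^j-(z+h)^j\bigr).$$
By (R1) for $L_1$ and by \eqref{sz}, $T-S$ raises $v_2$ by at least $\min(pb,b_2)=pb$. Hence $T^{p-1}-S^{p-1}$ raises it by at least $(2p-2)b\ge(p+1)b$.

Next,
$$S^{p-1}\xi=(p-1)!\,h^{p-1}c_{p-1},\qquad h^{p-1}\Tr_2\xi=h^{p-1}\bigl(pc_0+(p-1)c_{p-1}\bigr).$$
By Wilson's theorem their difference lies in $ph^{p-1}\xi\OO_2$, and $v_2(ph^{p-1})=p(a+r)>(p+1)b$. This proves the estimate with $h^{p-1}$ in place of $g$.

In particular $v_2(h^{p-1}\Tr_2\xi)\ge v_2(\xi)+(p-1)b$. Since $v_2(g/h^{p-1}-1)\ge pb$ by (R1), we may replace $h^{p-1}$ by $g$.
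\end{proof}

\begin{lem}\label{lift}
(i) For $\xi\in\Lambda$ we have $T^{p-1}\xi\equiv g\Tr_2\xi\pmod{q^{-2}\OO_2}$.

(ii) For $x\in q^{-5}\OO_1$ there is $\xi\in\Lambda$ with $g\Tr_2\xi=x$ and $T^{p-1}\xi\equiv x\pmod{\OO_2}$.
\end{lem}

\begin{proof}
Part (i) follows from Proposition \ref{key} and \eqref{ineq}. By (R2),
$$g\Tr_2\PP_2^{-(p+1)b}=\PP_1^{r-b-3p\nu}=q^{-6}\PP_1\supset q^{-5}\OO_1.$$
So in (ii) we can take $\xi\in\PP_2^{-(p+1)b}\subset\Lambda$ and apply the proposition again.
\end{proof}

\subsection{Computation of the quadruple}

By \eqref{ineq} and \eqref{values}, Lemma \ref{flag} applies to elements of $\Lambda_1$ whenever $l\le d$, and to elements of $N_2\Lambda$ whenever $l\le pe$. It gives
\begin{align}
Y&=(F_2\cap\Lambda_1)+\OO_1,\label{Y}\\
T\Lambda_1+\OO_1&=(F_{p-1}\cap q^{-4}\OO_1)+\OO_1,\label{TL}\\
\Xi&=\{\xi\in\Lambda:g\Tr_2\xi\in gK+q^{-3}\PP_1\},\label{Xi}\\
\Xi(j)&=\{\xi\in\Lambda:g\Tr_2\xi\in gF_j+\PP_1^{a+r-jb}\}.\label{Xij}
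\end{align}
In \eqref{Xi} we used $g\PP_1^{d-b}=\PP_1^{r-b}=q^{-3}\PP_1$. Note that $\PP_1^{a+r-jb}\subset\OO_1$ for $j<p$, and that $q^{-5}\OO_1\subset\Lambda_1$.

\begin{lem}\label{comp}
(i) $X_2=q^{-4}\OO+q^{-5}\OO\zeta+\OO_1$.

(ii) $q^{-5}\OO(\zeta-1)\subset X_3$ and $\mu(X_3)\subset q^{-4}\OO$.

(iii) $X_4=q^{-4}\OO+q^{-5}\OO(\zeta-\lambda)+\OO_1$.
\end{lem}

\begin{proof}
(i) Intersect \eqref{Y} and \eqref{TL} coefficient by coefficient in the basis $\eta^j$, using $F_2\subset F_{p-1}$.

(ii) By \eqref{orth}, $gF_{p-1}$ is the kernel of $\mu$, and so contains $\zeta-1$. The first inclusion follows from Lemma \ref{lift}(ii) and \eqref{Xij}. By Lemma \ref{lift}(i) and \eqref{Xij} we have $X_3\subset gF_{p-1}+q^{-2}\OO_1$, which gives the second.

(iii) Put $Z=gF_{p-2}+q^{-3}\PP_1$. We first compute $F_2\cap Z$. By \eqref{orth}, the map $\pi(x)=(\mu(x),\mu(x\zeta))$ has kernel $gF_{p-2}$. The ideal $\PP_1$ has $\OO$-basis $t,\eta,\dots,\eta^{p-1}$, and $\mu(\eta^p)=t+t^rq^{-1}\in\OO$. Therefore
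$$\pi(\eta)=(q^{-1},\lambda q^{-1}),\qquad\pi(\eta^2)\in\{\lambda q^{-2}\}\times\OO,$$
and $\pi$ sends the other basis elements into $\OO\times\OO$. As $\lambda$ is a unit, $\pi(\PP_1)=q^{-2}\OO\times q^{-1}\OO$. So $Z=\pi^{-1}(q^{-5}\OO\times q^{-4}\OO)$. For $x_0,x_1\in K$ we have
$$\pi\bigl(x_0+x_1(\zeta-\lambda)\bigr)=\bigl(x_0+(1-\lambda)x_1,\ x_0\bigr).$$
Since $1-\lambda$ is a unit, $F_2\cap Z=q^{-4}\OO+q^{-5}\OO(\zeta-\lambda)$.

The group $Z$ contains $gK$ and $q^{-2}\OO_1$. Thus Lemma \ref{lift}(i), \eqref{Xi} and \eqref{Xij} give $X_4\subset Y\cap Z=(F_2\cap Z)+\OO_1$.

Conversely, write $x\in F_2\cap Z$ as $x'+x''$, with $x'\in gF_{p-2}$ and $x''\in q^{-3}\PP_1$. Both terms lie in $q^{-5}\OO_1$. Lemma \ref{lift}(ii) lifts them to elements of $\Xi(p-2)$ and $\Xi$ respectively. Hence $x\in X_4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{odd}]
Since $\lambda$ is a unit and $F_2\cap\OO_1\subset q^{-4}(\OO+\OO\zeta)$, Lemma \ref{comp} gives
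$$X_2+X_4=q^{-5}(\OO+\OO\zeta)+\OO_1,\qquad X_2\cap X_4=q^{-4}(\OO+\OO\zeta)+\OO_1.$$
The quotient is free over $R$ with basis $-q^{-5}$, $q^{-5}\zeta$. In this basis, $X_1=K\cap\Lambda_1$, $X_2$, $X_3$ and $X_4$ induce the $R$-lines spanned by $(1,0)$, $(0,1)$, $(1,1)$ and $(\lambda,1)$. Thus $\Phi(\OO_3)\simeq Q(R,\lambda)$.
\end{proof}

\section{The cyclic group of order $16$}\label{seceven}

In this section $p=2$ and $T'=\sigma^2-1$.

\subsection{The functor}

For a lattice $M$, put $\Lambda=\frac12N_4M$ and $B=\Lambda_2\cap(T'\Lambda+M_3)$. Define
\begin{align*}
X_1&=\Lambda_0,&X_3&=TT'\{\xi\in\Lambda:TN_2N_3\xi=0\},\\
X_2&=T\{x\in B:TN_2x=0\},&X_4&=T'\{\xi\in\Lambda:TN_3\xi=0\}.
\end{align*}
The subspace $(TB+M_3)/M_3$ of $\Lambda/M_3$, with the four induced subspaces, defines a test functor $\Phi$.

\begin{thm}\label{even}
Let $\nu\ge2$ be even, $e=23\nu+19$ and $K=\Q_2(t)$, where $t^e=2$. There is a totally ramified cyclic extension $L/K$ of degree $16$ such that
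$$\Phi(\OO_L)\simeq Q\bigl(\F_2[X]/(X^\nu),X\bigr).$$
In particular $\OO_L$ has an indecomposable summand of rank at least $\nu$.
\end{thm}

\subsection{Construction of the extension}

Put $b=8\nu+7$. Then $b\ge23$, $8e=23b-9$ and $2b<e<4b+1<2e$.

Consider the units $-1$, $1+t^{2e}$, and $1+t^i$ for $i$ odd, $0<i<2e$, $i\ne e$. Squaring sends a unit of level $l\ne e$ to one of level $\min(2l,l+e)$. As $e$ is odd, these units and their iterated squares other than $1$ meet each level exactly once. Hence $U^1$ is the direct product of $\{\pm1\}$ and of the copies of $\Z_2$ generated by the remaining units. Moreover, each $U^l$ is topologically generated by the powers of these units that it contains.

Define $\chi:K^\times\to\Z/16$ by $\chi(1+t^b)=1$ and $\chi(1+t^{4b+1})=4$, with $\chi$ zero on $t$ and on the other generators. The associated extension $L=L_4$ is totally ramified, with $u_1=b$, $u_2=2b$ and $u_3=4b+1$. By (R3),
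$$b_1=b,\qquad b_2=3b,\qquad b_3=11b+4,\qquad b_4=b_3+8e.$$
For $M=\OO_4$, formula (R2) gives $\Lambda=\PP_3^{7-6b}$. We write $v=v_3$.

\subsection{Comparison with the traces}

\begin{lem}\label{two}
There are $g,g'\in L_1$ and $h\in L_2$ with the following properties.

(i) $v(Tx-g\Tr_2x)\ge v(x)+4b$ for all $x\in L_2$.

(ii) $v(T'\xi-h\Tr_3\xi)\ge v(\xi)+6b$ for all $\xi\in L_3$.

(iii) $v(h)=-8b-4$ and $v(h-gg')\ge v(h)+2b$.

(iv) $v_1(g)=-b$, $v_1(g')=-b-1$, and $\Tr_1g'$ is a unit.
\end{lem}

\begin{proof}
For $i=2,3$, use (R2) to choose $y_i\in L_i$ with $\Tr_iy_i=1$ and $v_i(y_i)=-b_i$. Then $v(2y_2)=17b-9$ and $v(2y_3)=12b-13$. Since $\Tr_iTy_i=0$, we have $Ty_i=w_i(1-2y_i)$ with $w_i\in L_{i-1}$. By (R1), $v(w_2)=-4b$ and $v(w_3)=-10b-4$. Therefore $Ty_i\equiv w_i\pmod{\PP_3}$. Put
$$g=w_2,\qquad g'=\Tr_2w_3,\qquad h=w_3+\sigma w_3.$$
Then $h\equiv T'y_3\pmod{\PP_3}$, so $v(h)=-8b-4$ by (R1).

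For $x=c_0+c_1y_2$, with $c_0,c_1\in L_1$, we have
$$Tx-g\Tr_2x=Tc_0+(Tc_1)\sigma y_2+c_1(Ty_2-g)-2gc_0.$$
The valuations of the four terms exceed $v(x)$ by at least $4b$, $4b$, $6b$ and $19b-9$. This proves (i). The same identity for $T'$, $y_3$ and $h$ gives the bounds $6b$, $6b$, $11b+4$ and $15b-13$, and proves (ii).

Since $h=Tw_3+2w_3$, part (i) gives $v(h-gg')\ge-6b-4$. This proves (iii) and determines $v_1(g')$. Finally,
$$\Tr_1g'=(1+\sigma+\sigma^2+\sigma^3)w_3\equiv(\sigma^4-1)y_3=1-2y_3\equiv1\pmod{\PP_3}.\qedhere$$
\end{proof}

\subsection{Computation of the quadruple}

\begin{proof}[Proof of Theorem \ref{even}]
By Lemma \ref{two}(ii), $T'\xi\equiv h\Tr_3\xi\pmod{\OO_3}$ for $\xi\in\Lambda$. Hence
$$B=h\Tr_3\Lambda=\PP_2^{-b-4\nu}$$
by (R2). By Lemma \ref{two}(i), $Tx\equiv g\Tr_2x\pmod{\OO_3}$ for $x\in B$, and (R2) gives $g\Tr_2B=t^{-\nu}\OO_1$. So the ambient space of $\Phi(\OO_4)$ is $t^{-\nu}\OO_1/\OO_1$.

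For $w\in L_1^\times$, let $[w]$ be the image of $Kw\cap t^{-\nu}\OO_1$ in this space. The subspaces induced by $X_1$ and $X_2$ are $[1]$ and $[g]$.

Modulo $\OO_3$, the group $X_4$ is $Kh\cap B$. If $c\in K$ and $v(ch)\ge-8\nu$, then $ch\equiv cgg'\pmod{\OO_3}$ by Lemma \ref{two}(iii). Thus $X_4$ induces $[gg']$.

Let $\xi\in\Lambda$. By Lemma \ref{two}(iii), $v((h-gg')\Tr_3\xi)\ge-8\nu>-b$, so $T$ sends this element into $\OO_3$. Therefore
$$TT'\xi\equiv T(gg'\Tr_3\xi)\equiv g^2g'\Tr_2\Tr_3\xi\pmod{\OO_3}.$$
The right side runs through $t^{-\nu}\OO_1$ as $\xi$ runs through $\Lambda$. So $X_3$ induces $[g^2g']$.

Put $\eta=t^{(b+1)/2}g$, a uniformizer of $L_1$, and write $t^{(b+1)/2}g'=x_0+x_1\eta$ with $x_0,x_1\in\OO$. This element is a unit, so $x_0$ is a unit. By Lemma \ref{two}(iv), its trace $2x_0+x_1\Tr_1\eta$ generates $\Tr_1\OO_1=t^{(b+1)/2}\OO$. Since $e>(b+1)/2$, the element $x_1$ is a unit too.

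The norm $t'$ of $\eta$ is a uniformizer of $K$, and $\eta^2/t'\equiv1\pmod{\PP_1^b}$. The four subspaces are therefore
$$[1],\qquad[\eta],\qquad[x_0+x_1\eta],\qquad[x_1t'+x_0\eta].$$
In the basis $t^{-\nu}x_0$, $t^{-\nu}x_1\eta$, they form $Q(\OO/t^\nu\OO,\lambda)$ with $\lambda=t'x_1^2/x_0^2$. As $\lambda$ is a uniformizer and the residue field is $\F_2$, this is the required quadruple. Lemma \ref{test} gives the last assertion.
\end{proof}

\section{Non-cyclic groups}\label{secnon}

\subsection{The group $\Z/p\times\Z/p$}

Here $p$ is any prime. For $p=2$, results of this kind are due to Elder and Byott \cite{E98,BE}. As in \cite{BE}, we use a residue field parameter attached to an extension with a single break.

\begin{prop}\label{bicyclic}
For every $f\ge2$ there is an extension $L/K$ of $p$-adic fields with group $H=\Z/p\times\Z/p$ such that $\OO_L$ has an indecomposable $\Z_p[H]$-summand of rank at least $f$.
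\end{prop}

\begin{proof}
Let $\sigma_1,\sigma_2$ generate $H$. For a lattice $M$, let $C(M)$ be the group of pairs $(c_1,c_2)\in M^H\oplus M^H$ for which some $x\in\Q_p\otimes M$ satisfies
$$(\sigma_i-1)x\equiv c_i\pmod{pM}\qquad(i=1,2).$$
Put $V=M^H/pM^H$. The space $V\oplus V$, with its two axes, its diagonal and the image of $C(M)$, defines a test functor $\Psi$.

Take $K$ with residue degree $f$ and $e=p+2$, and put $b=p+1$. Let $\theta\in\OO$ be a unit whose residue generates the residue field over $\F_p$. Let $L=K(y_1,y_2)$, where
$$y_1^p-y_1=t^{-b},\qquad y_2^p-y_2=\theta^pt^{-b}.$$
For $u=y_2-\theta y_1$ we have $u^p-u\equiv(\theta-\theta^p)y_1\pmod{\OO_L}$. So $L/K$ is totally ramified of degree $p^2$, and $v_L(u)=-b$. By Lemma \ref{AS} its group is $H$. We may take $\sigma_i$ to fix $y_{3-i}$ and send $y_i$ to $y_i+1+\varepsilon_i$, with $\varepsilon_i^p\in p\OO_L$. The elements $(\sigma_i-1)u$ are units, so both $\sigma_i$ have break $b$ on $L$.

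The group $C=C(\OO_L)$ is an $\OO$-module. We claim that $(c,0)\in C$ if and only if $c$ is the trace of an integer of $K(y_1)$. By (R2), this means $c\in t^p\OO$.

If $c$ is the trace of an integer $w$, then $c-pw$ has trace zero, and so equals $(\sigma_1-1)x$ for some $x\in K(y_1)$. Conversely, let $x$ witness $(c,0)\in C$. Write $x=x'+x''$, with $x'\in K(y_1)$ and $x''$ in the $K(y_1)$-span of $u,\dots,u^{p-1}$. From $(\sigma_2-1)x''\in p\OO_L$ we get $v_L(x'')+b\ge v_L(p)$. Hence $(\sigma_1-1)x''\in p\OO_L$. So $c=(\sigma_1-1)x'+pw$ with $w$ an integer of $K(y_1)$. Taking traces shows that $c$ is the trace of $w$, and the claim follows.

The same argument applies to $(0,c)$. Thus $C/(t^p\OO\oplus t^p\OO)$ is the graph of an isomorphism between two ideals of $\OO/t^p\OO$. It therefore equals $\{(\lambda x,x):x\in I\}$ for some ideal $I$ of this ring and some unit $\lambda\in\OO$.

Since $tu^{p-1}\in\OO_L$, the binomial formula shows that $x=tu^p$ witnesses $(-\theta^pt,t)\in C$. Hence $I\ne0$ and $\lambda\equiv-\theta^p\pmod t$. Split over $\F_p$ the filtration of $V=\OO/p\OO$ by $t^pV$ and the preimage of $I$. This exhibits $Q(I,\lambda)$ as a summand of $\Psi(\OO_L)$. Every composition factor of the $\F_p[\lambda]$-module $I$ has dimension $f$, so Lemma \ref{test} applies.
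\end{proof}

\subsection{The quaternion group}

\begin{prop}\label{quat}
For $p=2$, Proposition \ref{bicyclic} also holds with $H$ the quaternion group of order $8$.
\end{prop}

\begin{proof}
In the extension above we have $e=4$ and $b=3$, and $K(y_i)=K(\sqrt{\delta_i})$ with $\delta_i\in U^5$. Every element of $U^4$ is a norm from $K(y_i)$, and $-1\in U^4$. So the Hilbert symbols $(\delta_1,\delta_2)$, $(\delta_1,-1)$ and $(\delta_2,-1)$ are trivial. By Witt's criterion \cite{Wit}, the triviality of their product means that $L$ lies in a quaternion extension $L'/K$.

Taking invariants under the centre is an additive functor that sends $\OO_{L'}$ to $\OO_L$ and does not increase ranks. The Krull--Schmidt theorem gives the result.
\end{proof}

\section{Application to number fields}\label{appl}

\subsection{From local to global extensions}

The following lemma is standard.

\begin{lem}\label{global}
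Let $H$ be a subgroup of a finite group $G$, and let $L/K$ be an extension of $p$-adic fields with group $H$. There is an extension $N/F$ of number fields with group $G$ such that $\OO_L$ is a $\Z_p[H]$-summand of $\Z_p\otimes\OO_N$.
\end{lem}

\begin{proof}
Embed $G$ in a symmetric group $\mathfrak S_n$. The homomorphism $\operatorname{Gal}(\overline K/K)\to H\subset\mathfrak S_n$ defines an \'etale algebra $K[X]/(P)$ of degree $n$. Choose a number field $F_0$ having $K$ as a completion. By weak approximation and Krasner's lemma, we may assume that $P\in F_0[X]$, and that every cycle type is the factorization type of $P$ at some other, unramified, place.

The splitting field $N$ of $P$ over $F_0$ then has group $\mathfrak S_n$. One of its places above $p$ has decomposition group $H$ and completion $L$. Take $F=N^G$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proofmain}

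Clearly (i) implies (ii).

Suppose that (iii) fails. A $p$-group with no subgroup $\Z/p\times\Z/p$ is cyclic or generalized quaternion. So $G$ has a subgroup $H$ covered by Theorem \ref{odd}, Theorem \ref{even}, Proposition \ref{bicyclic} or Proposition \ref{quat}. Given $n$, Lemma \ref{global} provides an extension $N/F$ with group $G$ such that $\Z_p\otimes\OO_N$ has an indecomposable $\Z_p[H]$-summand of rank at least $n$. Decompose $\OO_N$ into indecomposable $\Z[G]$-lattices. By the Krull--Schmidt theorem over $\Z_p[H]$, one of them has rank at least $n$. Thus (ii) fails.

Suppose finally that (iii) holds. We may assume $G\ne1$. Let $p$ divide the order of $G$, and let $G_p$ be a Sylow $p$-subgroup. An ambiguous ideal $\mathfrak A$ of $N/F$ is also ambiguous for $N/N^{G_p}$. As $N/F$ and $\mathfrak A$ vary, only finitely many indecomposable $\Z_p[G_p]$-lattices occur as summands of $\Z_p\otimes\mathfrak A$. Indeed, if $G_p$ is cyclic of order at most $p^2$, there are only finitely many indecomposable lattices altogether \cite{HR}. If $G_p=\Z/8$, this is Elder's theorem \cite{E06}.

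The index of $G_p$ is prime to $p$, so $\Z_p\otimes\mathfrak A$ is a summand of the lattice induced from its restriction to $G_p$. Hence only finitely many indecomposable $\Z_p[G]$-lattices occur.

We conclude by the argument of Jones \cite{Jon}. Attach to $M\in S_G$ the vector of multiplicities of these finitely many lattices in $\Z_p\otimes M$, for all $p$ dividing the order of $G$. This vector determines the genus of $M$. Suppose that the vector of $M'\in S_G$ is at most that of $M$ in each coordinate. Then $M'$ is locally a summand of $M$ at every prime, since at the remaining primes only the rational characters matter. Thus $M$ has a summand in the genus of $M'$ \cite[\S31]{CR}. As $M$ is indecomposable, the two vectors are equal.

By Dickson's lemma only finitely many vectors occur. Each genus is finite by the Jordan--Zassenhaus theorem, so $S_G$ is finite. \qed

\begin{thebibliography}{99}

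\bibitem{Aus} M. Auslander, \emph{Representation theory of Artin algebras I}, Comm. Algebra 1 (1974).

\bibitem{Bor} N. Borne, \emph{Cohomology of $G$-sheaves in positive characteristic}, Adv. Math. 201 (2006).

\bibitem{BE} N. P. Byott and G. G. Elder, \emph{Biquadratic extensions with one break}, Canad. Math. Bull. 45 (2002).

\bibitem{CR} C. W. Curtis and I. Reiner, \emph{Methods of representation theory}, Vol. I, Wiley, 1981.

\bibitem{E95} G. G. Elder, \emph{Galois module structure of ideals in wildly ramified cyclic extensions of degree $p^2$}, Ann. Inst. Fourier 45 (1995).

\bibitem{E98} G. G. Elder, \emph{Galois module structure of ambiguous ideals in biquadratic extensions}, Canad. J. Math. 50 (1998).

\bibitem{E02} G. G. Elder, \emph{On Galois structure of the integers in cyclic extensions of local number fields}, J. Th\'eor. Nombres Bordeaux 14 (2002), 113--149.

\bibitem{E06} G. G. Elder, \emph{The Galois structure of ambiguous ideals in cyclic extensions of degree $8$}, arXiv:math/0602060.

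\bibitem{GP} I. M. Gelfand and V. A. Ponomarev, \emph{Problems of linear algebra and classification of quadruples of subspaces in a finite-dimensional vector space}, Colloq. Math. Soc. J\'anos Bolyai 5 (1972).

\bibitem{HR} A. Heller and I. Reiner, \emph{Representations of cyclic groups in rings of integers I, II}, Ann. of Math. 76 (1962) and 77 (1963).

\bibitem{Jon} A. Jones, \emph{Groups with a finite number of indecomposable integral representations}, Michigan Math. J. 10 (1963).

\bibitem{KS} K. Keating and P. Schwartz, \emph{Galois scaffolds and Galois module structure for totally ramified $C_{p^2}$-extensions in characteristic $0$}, arXiv:2106.01460.

\bibitem{MW} R. E. MacKenzie and G. Whaples, \emph{Artin--Schreier equations in characteristic zero}, Amer. J. Math. 78 (1956).

\bibitem{Nak} S. Nakajima, \emph{Action of an automorphism of order $p$ on cohomology groups of an algebraic curve}, J. Pure Appl. Algebra 42 (1986).

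\bibitem{RVM} M. Rzedowski-Calder\'on, G. D. Villa-Salvador and M. L. Madan, \emph{Galois module structure of rings of integers}, Math. Z. 204 (1990).

\bibitem{Ser} J.-P. Serre, \emph{Local fields}, Springer, 1979.

\bibitem{Wit} E. Witt, \emph{Konstruktion von galoisschen K\"orpern der Charakteristik $p$ zu vorgegebener Gruppe der Ordnung $p^f$}, J. Reine Angew. Math. 174 (1936).

\end{thebibliography}

\end{document}
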